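# Approximation bounds for Ward's method

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well Ward's method approximates the $k$-means objective on data that satisfies no separation assumption. It was known that the ratio is constant on the line and can grow exponentially with the dimension. We show that fixing the dimension does not make the ratio constant: already in $\mathbb R^{14}$ it can be $\Omega(k^{0.45})$. We also show that it is $O(k^{2/3})$ in every fixed dimension, and $O(n^{2/3})$ for $n$ points in any dimension. Finally, in fixed dimension the ratio becomes constant once the method may keep $(1+\varepsilon)k$ clusters.

## 1 Introduction

Ward's method (Ward, 1963) is the standard agglomerative algorithm for the $k$-means objective. It starts with singletons and repeatedly merges the two clusters whose union increases the objective the least. One run gives a clustering for every $k$, and the method is included in the common statistical packages. Little is known about the quality of these clusterings in the worst case.

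Großwendt, Röglin and Schmidt (2019) proved that the approximation ratio is $O(1)$ on the line. They also gave instances in $\mathbb R^d$, with $k=2^d$, on which it is $\Omega((3/2)^d)$. This leaves the following question.

> Is Ward's method a constant-factor approximation in every fixed dimension?

There was reason to expect so. The known bad instances need a dimension that grows with $k$, and for complete linkage the answer is yes (Großwendt and Röglin, 2017). To our knowledge, no upper bound for Ward's method on general data was known even in the plane. In this paper we answer the question in the negative, and we prove upper bounds of the same form as our lower bound.

The proofs of our upper bounds bear some resemblance to the work of Awasthi, Balcan and Voevodski (2013) on interactive clustering. They compare a global linkage tree with a hidden target clustering. Under their stability assumption, the parts of a target cluster attract each other, so the tree joins them before it joins anything else to them. They then separate *pure* clusters from *impure* ones, and count merges by following how the impure clusters meet the target.

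We take an optimal $k$-means solution as the target. It need not be stable, but a quantitative form of the attraction holds for every data set. Each cluster of Ward's method holds a fractional *claim* on the target centers near it, and the claims on one center add up to at most 1. A pure cluster holds a full unit of claim. So the method can have more than $k$ clusters only if some of them are impure, and we bound how fast merges can create impurity.

**Our Results**

Let $W_j$ be the cost of Ward's clustering with $j$ clusters, and let $\mathrm{OPT}_k$ be the optimal cost with $k$ clusters. All results hold for weighted points and for any way of breaking ties. Below, $m\ge0$ is the number of extra clusters, so $m=0$ gives the usual approximation ratio.

In Section 3 we consider $n$ points in any dimension. We show that
$$W_{k+m}=O\Big(\big(\tfrac{n}{m+1}\big)^{2/3}\Big)\cdot \mathrm{OPT}_k .$$

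In Section 4 we remove the dependence on $n$ when the dimension $d$ is fixed:
$$W_{k+m}=O_d\Big(\big(1+\tfrac{k}{m+1}\big)^{2/3}\Big)\cdot \mathrm{OPT}_k .$$
The ratio is therefore $O_d(k^{2/3})$ with $k$ clusters, and $O_d(\varepsilon^{-2/3})$ with $(1+\varepsilon)k$ clusters.

In Section 5 we give instances in $\mathbb R^{14}$ with ratio $\Omega\big((k/(m+1))^{0.45}\big)$, for $m$ up to a constant fraction of $k$. In larger fixed dimensions the exponent approaches $\log_2(3/2)\approx0.585$. Hence the worst-case ratio is $k^{\Theta(1)}$ in every fixed dimension $d\ge14$. We do not determine the exact exponent, or whether the ratio is bounded for $2\le d\le13$.

**Related work**

The closest work is that of Großwendt et al. (2019). Besides the bounds above, they show that Ward's method is a 2-approximation when the optimal clusters are well separated. Our lower bound builds on their construction, in which light points merge with one another and avoid the heavy points near them. They spend a new coordinate on every round of merges. We reuse coordinates cyclically, as in the embedding theorem of Assouad (1983). The exponent $\log_2(3/2)$ also appears, through a similar recurrence, in the analysis of greedy matching by Reingold and Tarjan (1981).

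Ackermann et al. (2014) analyze complete linkage in fixed dimension in two stages: a volume argument down to $O(k)$ clusters, and a separate argument for the remaining merges. Section 4 follows this plan. Their objectives are radii and diameters, whereas we must control a sum of squares over many scales. For this we use the stopping-time argument behind the classical maximal inequalities.

The fact that stability makes a linkage tree consistent with the target is due to Balcan, Blum and Vempala (2008). Other hierarchical algorithms achieve a constant ratio for all $k$ at once (Lin et al., 2010). Our concern is Ward's method itself.

## 2 Notation and Preliminaries

The input is a collection $X$ of $n$ points in $\mathbb R^d$ with weights $w(x)>0$. For $A\subseteq X$ let $w(A)$ be its weight, $\mu(A)$ its centroid, and
$$\mathrm{cost}(A)=\sum_{x\in A}w(x)\|x-\mu(A)\|^2 .$$
The centroid minimizes this sum over all choices of a center. The cost of a clustering is the sum of the costs of its clusters. Merging disjoint clusters $A$ and $B$ increases the cost by
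$$\Delta(A,B)=\frac{w(A)w(B)}{w(A)+w(B)}\,\|\mu(A)-\mu(B)\|^2. \tag{1}$$

**Figure 1: Ward's method**

> **Input:** Weighted points $X$.
> 1. Put each point in its own cluster.
> 2. Find two clusters $A,B$ with the smallest $\Delta(A,B)$, and replace them by $A\cup B$.
> 3. Repeat Step 2 until one cluster remains.

For $1\le j<n$ let $\delta_j=W_j-W_{j+1}$ be the cost of the merge that leaves $j$ clusters. For $j\ge n$ set $W_j=0$. The identity of Lance and Williams (1967) states that
$$\Delta(A\cup B,E)=\frac{(w(A)+w(E))\Delta(A,E)+(w(B)+w(E))\Delta(B,E)-w(E)\Delta(A,B)}{w(A)+w(B)+w(E)} .$$
If $A,B$ is a cheapest pair, the right side is at least $\Delta(A,B)$. So the merge costs never decrease, and we may view a merge of cost $s$ as happening at *time* $s$.

Let $\mathcal W(s)$ be the clustering after all merges of cost at most $s$. Any two of its clusters have $\Delta>s$. For $s<\delta_j$, the number of indices $i\ge j$ with $\delta_i>s$ is $|\mathcal W(s)|-j$. Hence
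$$W_j=\int_0^{\delta_j}\big(|\mathcal W(s)|-j\big)\,ds. \tag{2}$$

Fix a set $C$ of at most $k$ optimal centers, which we call the *target centers*. Let $c(x)$ be a target center nearest to $x$, and put
$$r(x)=\|x-c(x)\|,\qquad \rho(x)=w(x)r(x)^2,\qquad \rho(A)=\sum_{x\in A}\rho(x).$$
Thus $\rho(X)=\mathrm{OPT}_k$. We write $t_+=\max(t,0)$.

### 2.1 Claims on centers

The next definition and lemma need no stability assumption.

**Definition 1 (Claim).** The *claim* of a cluster $A$ on a point $c\in\mathbb R^d$ at time $s>0$ is
$$\mathrm{cl}_c(A,s)=\Big(1-\frac{w(A)\|\mu(A)-c\|^2}{s}\Big)_+ .$$

**Lemma 2.** *For every point $c$ and time $s>0$, we have $\sum_{A\in\mathcal W(s)}\mathrm{cl}_c(A,s)\le1$.*

*Proof.* Let the clusters with positive claim have weights $w_1,\dots,w_t$ and centroids $\mu_1,\dots,\mu_t$, where $t\ge1$. Let $w=\sum_i w_i$. By (1), $w_iw_j\|\mu_i-\mu_j\|^2\ge s(w_i+w_j)$ for $i\ne j$. The sum of squares about $c$ is at least the sum of squares about the mean of the $\mu_i$, so
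$$\sum_i w_i\|\mu_i-c\|^2\ \ge\ \frac1w\sum_{i<j}w_iw_j\|\mu_i-\mu_j\|^2\ \ge\ \frac sw\sum_{i<j}(w_i+w_j)=(t-1)s .$$
The claims therefore add up to at most $t-(t-1)=1$. ∎

## 3 Arbitrary dimension

In this section we make no assumption on $d$. We prove the following guarantee.

**Theorem 3.** *For $n$ weighted points in any dimension, and all integers $k\ge1$ and $m\ge0$,*
$$W_{k+m}\le 24000\,\Big(\frac n{m+1}\Big)^{2/3}\,\mathrm{OPT}_k .$$

The proof needs three lemmas. The first two show that a cluster holds almost a full unit of claim unless it is impure or the target pays for it. The third controls the effect of a merge. Throughout, $a=1.005$.

**Definition 4 (Impurity).** The *impurity* of a cluster $A$ at time $s>0$ is
$$\mathrm{imp}(A,s)=\min\Big\{1,\Big(\frac{a\cdot\mathrm{cost}(A)}{s}\Big)^2\Big\}.$$

If $\rho(A)$ is small, then $\mathrm{cost}(A)$ can be large only when $A$ mixes points from several target clusters. This explains the name. The square in the definition comes from the next lemma, which lets a mixed cluster claim two centers at once.

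**Lemma 5.** *Let $(p_c)$ be a probability distribution on finitely many points $c$, with mean $\bar c$. Let $\kappa>0$, $y_c=\kappa\|c-\bar c\|^2$ and $\xi=\sum_c p_cy_c$. There is a set $P$ of at most two points of the support such that*
$$\sum_{c\in P}(1-y_c)_+\ \ge\ 1-\min\{1,\xi^2\}.$$

*Proof.* The statement is trivial if $\xi\ge1$ or if the support is a single point. Otherwise let $y_1\le y_2$ be the two smallest values on the support, and let $P$ consist of the corresponding points. Let $p$ be the probability of the first point, and let $\bar y\ge y_2$ be the conditional mean of $y_c$ over all the others.

Since $\sum_c p_c(c-\bar c)=0$, the triangle and Cauchy–Schwarz inequalities give $p\sqrt{y_1}\le(1-p)\sqrt{\bar y}$. Since $\xi=py_1+(1-p)\bar y$, we have
$$\xi-\sqrt{y_1\bar y}=\big(\sqrt{\bar y}-\sqrt{y_1}\big)\big((1-p)\sqrt{\bar y}-p\sqrt{y_1}\big)\ge0 .$$
Thus $y_1y_2\le\xi^2$. Also $y_1\le\xi<1$.

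If $y_2\ge1$, then $1-y_1\ge1-y_1y_2$. If $y_2<1$, then $(1-y_1)+(1-y_2)\ge1-y_1y_2$, because the difference is $(1-y_1)(1-y_2)$. In both cases the sum is at least $1-\xi^2$. ∎

**Lemma 6.** *Let $K=2008$. For every cluster $A$ and time $s>0$,*
$$\sum_{c\in C}\mathrm{cl}_c(A,s)\ \ge\ 1-\mathrm{imp}(A,s)-\min\{1,K\rho(A)/s\}.$$

*Proof.* We use the inequality $\|u+v\|^2\le1.002\|u\|^2+501\|v\|^2$. Let $p_c$ be the fraction of the weight of $A$ that has $c(x)=c$, and let $\bar c=\sum_c p_c\,c$. By Jensen's inequality, $w(A)\|\mu(A)-\bar c\|^2\le\rho(A)$. Moreover,
$$\sum_{x\in A}w(x)\|c(x)-\bar c\|^2\le\sum_{x\in A}w(x)\|c(x)-\mu(A)\|^2\le1.002\,\mathrm{cost}(A)+501\rho(A).$$

Apply Lemma 5 with $\kappa=1.002\,w(A)/s$. The two bounds above give
$$\frac{w(A)\|\mu(A)-c\|^2}{s}\le y_c+\frac{501\rho(A)}s,\qquad \xi\le\frac{a\cdot\mathrm{cost}(A)+503\rho(A)}{s}.$$
The function $\min\{1,\xi^2\}$ is nondecreasing and 2-Lipschitz for $\xi\ge0$. So the claims on the points of $P$ add up to at least
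$$1-\mathrm{imp}(A,s)-(2\cdot503+2\cdot501)\,\rho(A)/s .$$
This proves the lemma when $K\rho(A)\le s$. Otherwise it holds because claims are nonnegative. ∎

**Lemma 7.** *Let $\varphi(\xi)=0.7+0.3\,\xi^2$ for $0\le\xi\le1$, and $\varphi(\xi)=\xi^{3/5}$ for $\xi\ge1$. For all $\xi,\zeta\ge0$,*
$$\varphi(\xi+\zeta+a)\le\varphi(\xi)+\varphi(\zeta).$$

*Proof.* The left side equals $(\xi+\zeta+a)^{3/5}$. For $\xi\ge1$, the difference $\xi^{3/5}-(\xi+\zeta+a)^{3/5}$ increases with $\xi$, and the same holds for $\zeta$. So we may assume $\xi,\zeta\le1$.

Let $z=(\xi+\zeta)/2$. By convexity, the right side is at least $1.4+0.6z^2$. Bounding $t^{3/5}$ by its tangent at $t=2.4$, and using $2.4^{3/5}<1.691$, we get
$$(2z+a)^{3/5}\le1.691\,(0.65125+z/2)\le1.1013+0.8455\,z .$$
Finally, $0.8455z-0.6z^2\le0.8455^2/2.4<0.298<1.4-1.1013$. ∎

We now combine the lemmas in a potential argument.

*Proof of Theorem 3.* Let $\theta=3/5$. Give each cluster the potential
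$$G(A,s)=s^\theta+\int_s^\infty\mathrm{imp}(A,t)\,d(t^\theta)=\frac{10}7\,s^\theta\,\varphi\Big(\frac{a\cdot\mathrm{cost}(A)}s\Big),$$
where the second equality follows by integration. Let $\Phi(s)=\sum_{A\in\mathcal W(s)}G(A,s)$. For small $s$ all clusters have cost 0, so $\Phi(s)\to0$ as $s\to0$.

A merge of $A$ and $B$ at time $s$ creates a cluster of cost $\mathrm{cost}(A)+\mathrm{cost}(B)+s$. By Lemma 7, it does not increase $\Phi$.

Between merges, Lemmas 6 and 2 give
$$\frac{d\Phi}{d(s^\theta)}=\sum_{A\in\mathcal W(s)}\big(1-\mathrm{imp}(A,s)\big)\le k+\sum_{A\in\mathcal W(s)}\min\Big\{1,\frac{K\rho(A)}s\Big\}\le k+\sum_{x\in X}\min\Big\{1,\frac{K\rho(x)}s\Big\}.$$
For $b\ge0$ we have $\int_0^\infty\min\{1,b/s\}\,d(s^\theta)=b^\theta/(1-\theta)$. Integrating and applying Hölder's inequality, we obtain
$$\Phi(s)\le ks^\theta+\tfrac52K^\theta\sum_x\rho(x)^\theta\le ks^\theta+\tfrac52K^\theta n^{1-\theta}\,\mathrm{OPT}_k^{\,\theta}.$$

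Let $k\le j<n$ with $\delta_j>0$. For $s<\delta_j$ there are at least $j+1$ clusters, so $\Phi(s)\ge(j+1)s^\theta$. Letting $s$ increase to $\delta_j$ gives
$$\delta_j\le\big(\tfrac52\big)^{5/3}K\,\frac{n^{2/3}\,\mathrm{OPT}_k}{(j+1-k)^{5/3}} .$$
Sum this over $j\ge k+m$. Since $\sum_{i\ge m+1}i^{-5/3}\le\frac52(m+1)^{-2/3}$ and $(5/2)^{8/3}K<24000$, the theorem follows. ∎

## 4 Fixed dimension

We now replace $n$ by $k$ in Theorem 3, at the price of a factor that depends on $d$.

**Theorem 8.** *There is $K_d=(2d)^{O(d)}$ such that, for all weighted points in $\mathbb R^d$ and all integers $k\ge1$ and $m\ge0$,*
$$W_{k+m}\le K_d\Big(1+\frac k{m+1}\Big)^{2/3}\,\mathrm{OPT}_k .$$

The main step is to show that the method loses little until $O_d(k)$ clusters remain.

**Theorem 9.** *For weighted points in $\mathbb R^d$, there is $j\le(2d)^{O(d)}k$ with $W_j\le13000\,d\ln(1000d)\cdot\mathrm{OPT}_k$.*

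Set $\varepsilon=1/(1000d)$. For a nonnegative function $f$ and a cluster $A$, write
$$\langle f\rangle_A=\Big(\frac1{w(A)}\sum_{x\in A}w(x)f(x)^{3/2}\Big)^{2/3}.$$
This is at least the weighted average of $f$ over $A$. Let $\sigma(A)$ be $\langle f\rangle_A$ for $f(x)=\|x-\mu(A)\|$. We use an exponent below 2 so that Lemma 11 holds.

The centroid of a mixed cluster can lie far from every target center. We first add centers that cover all the places where this can happen.

**Lemma 10.** *There is a set $D\supseteq C$ of at most $(2d)^{O(d)}k$ points such that every nonempty $A\subseteq X$ satisfies*
$$\mathrm{dist}(\mu(A),D)\le4\langle r\rangle_A+\varepsilon\,\sigma(A).$$

*Proof.* Let $\Lambda=256/\varepsilon^3$. Order the target centers $c_1,c_2,\dots$ so that each is farthest from the previous ones (Gonzalez, 1985). For $i\ge2$ let $\ell_i=\mathrm{dist}(c_i,\{c_1,\dots,c_{i-1}\})$. These numbers are nonincreasing.

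Let $D$ consist of $C$ and, for each $i\ge2$, a net of radius $\varepsilon\ell_i/(2\Lambda)$ in the ball of radius $8\Lambda\ell_i$ around $c_i$. Each net needs at most $(1+32\Lambda^2/\varepsilon)^d$ points, which gives the size bound.

Let $y=\mu(A)$, let $c$ be a target center nearest to $y$, and let $t=\|y-c\|$. We may assume $t>0$.

*Case 1: some $c'\in C$ has $t/2<\|c-c'\|\le\Lambda t$.* Consider the prefix of the order formed by $c_1$ and all $c_i$ with $\ell_i\ge t/4$. Every target center is at distance less than $t/4$ from this prefix. So $c$ and $c'$ are that close to two different members of it. The later of the two, $c_i$, satisfies
$$t/4\le\ell_i\le2\Lambda t,\qquad \|y-c_i\|\le2\Lambda t\le8\Lambda\ell_i .$$
Its net therefore has a point within $\varepsilon t$ of $y$. Averaging $t\le r(x)+\|x-y\|$ over $A$ gives $t\le\langle r\rangle_A+\sigma(A)$, and the bound follows.

*Case 2: there is no such center.* If $\|x-c\|\le\Lambda t/2$, then $\|c(x)-c\|\le2\|x-c\|\le\Lambda t$. Hence $\|c(x)-c\|\le t/2$, and $\|x-c\|\le r(x)+t/2$.

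If $\|x-c\|>\Lambda t/2$, then $\|x-y\|\ge\|x-c\|/2>\Lambda t/4$. Hence $\|x-c\|\le4\|x-y\|^{3/2}/\sqrt{\Lambda t}$.

Since $t$ is at most the average of $\|x-c\|$ over $A$, we get
$$t\le\frac t2+\langle r\rangle_A+\frac{4\,\sigma(A)^{3/2}}{\sqrt{\Lambda t}} .$$
One of the last two terms is at least $t/4$. So $t\le4\langle r\rangle_A$ or $t\le\varepsilon\sigma(A)$. As $c\in D$, the bound follows. ∎

Let $j=|D|$. If $j\ge n$ then $W_j=0$, so assume $j<n$. Let $\mathcal F$ be the laminar family of all clusters that appear before or in Ward's $j$-clustering. For each point $x$, let $z(x)$ be its distance to the centroid of its cluster in the $j$-clustering. Put $g=r+\varepsilon z$. Then
$$\sum_x w(x)g(x)^2\le2\,\mathrm{OPT}_k+2\varepsilon^2W_j. \tag{3}$$

Let $A\in\mathcal F$, and let $o$ be the centroid of the cluster of the $j$-clustering that contains $A$. We have $\|\mu(A)-o\|\le\langle z\rangle_A$, and so $\sigma(A)\le2\langle z\rangle_A$ by Minkowski's inequality. With Lemma 10 this gives
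$$\mathrm{dist}(\mu(A),D)\le6\langle g\rangle_A,\qquad\|\mu(A)-o\|\le\langle g\rangle_A/\varepsilon. \tag{4}$$

We group the clusters by the size of $\langle g\rangle_A$. For an integer $h$, let $\mathcal S_h$ be the set of maximal clusters $S\in\mathcal F$ with $\langle g\rangle_S>2^h$. These clusters are disjoint.

**Lemma 11.** $\displaystyle\sum_h\sum_{S\in\mathcal S_h}4^h\,w(S)\le10\sum_x w(x)g(x)^2 .$

*Proof.* For $S\in\mathcal S_h$ we have $\sum_{x\in S}w(x)g(x)^{3/2}>2^{3h/2}w(S)$. The points with $g(x)\le2^{h-1}$ contribute less than half of the right side. Therefore
$$4^hw(S)\le2\cdot2^{h/2}\sum_{x\in S:\ 2^h<2g(x)}w(x)g(x)^{3/2}.$$
Sum over $S$ and $h$. For each $x$, the sum of $2^{h/2}$ over all $h$ with $2^h<2g(x)$ is at most $5\sqrt{g(x)}$. ∎

Call a cluster $A\in\mathcal W(s)$ *exposed* at time $s$ if $w(A)\,\mathrm{dist}(\mu(A),D)^2\ge s/2$. For $S\in\mathcal S_h$ and $0<s<\delta_j$, let $\nu_{h,S}(s)$ be the number of exposed clusters $A\subseteq S$ with $2^h<\langle g\rangle_A\le2^{h+1}$. The next lemma is a packing bound.

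**Lemma 12.** $\displaystyle\int_0^{\delta_j}\nu_{h,S}(s)\,ds\le576\,d\ln(1/\varepsilon)\cdot4^h\,w(S).$

*Proof.* Let $s_1=288\cdot4^hw(S)$, and fix a time $s$ with $\nu=\nu_{h,S}(s)\ge1$. By (4), each counted cluster has weight at least $s/(288\cdot4^h)$. The clusters are disjoint subsets of $S$, so
$$\nu\le s_1/s. \tag{5}$$
In particular, $\nu_{h,S}$ vanishes for $s>s_1$.

At least half of the counted clusters have weight at most $2w(S)/\nu$. By (1), their centroids are at pairwise distance at least $\ell=\sqrt{s\nu/w(S)}$. By (4), the centroids lie in one ball of radius $R=2^{h+1}/\varepsilon$. By (5), $\ell\le17\cdot2^h\le R$. Comparing volumes gives
$$\nu\le2\Big(\frac{3R}\ell\Big)^d=2\Big(\frac{s_1}{8\varepsilon^2s\nu}\Big)^{d/2}\le\Big(\frac{s_1}{\varepsilon^2s\nu}\Big)^{d/2},$$
and hence
$$\nu\le\Big(\frac{s_1}{\varepsilon^2s}\Big)^{d/(d+2)}. \tag{6}$$

Use (6) for $s\le\varepsilon^ds_1$ and (5) for larger $s$. The two integrals are $s_1(d+2)/2$ and $s_1d\ln(1/\varepsilon)$. Their sum is at most $2d\ln(1/\varepsilon)\,s_1$. ∎

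We can now prove both theorems.

*Proof of Theorem 9.* A cluster that is not exposed has a claim greater than $1/2$ on some point of $D$. By Lemma 2, there are at most $j$ such clusters at any time. So $|\mathcal W(s)|-j$ is at most the number of exposed clusters.

For $0<s<\delta_j$, an exposed cluster $A$ belongs to $\mathcal F$, and $\langle g\rangle_A>0$ by (4). It is therefore counted by some $\nu_{h,S}(s)$. Combining (2), Lemma 12, Lemma 11 and (3), we obtain
$$W_j\le11520\,d\ln(1/\varepsilon)\,\big(\mathrm{OPT}_k+\varepsilon^2W_j\big).$$
For $\varepsilon=1/(1000d)$, the coefficient of $W_j$ on the right is at most $0.08$. Rearranging proves the theorem. ∎

*Proof of Theorem 8.* Take $j$ from Theorem 9. If $k+m\ge j$, then $W_{k+m}\le W_j$. If $n\le j$, then Theorem 3 applies directly.

Otherwise, replace each cluster $A$ of the $j$-clustering by the point $\mu(A)$ with weight $w(A)$. By (1), the remaining merges form a run of Ward's method on these $j$ points, with the same costs. Serving these points from $C$ costs at most $2\,\mathrm{OPT}_k+2W_j$. Theorem 3 gives
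$$W_{k+m}\le W_j+24000\Big(\frac j{m+1}\Big)^{2/3}\big(2\,\mathrm{OPT}_k+2W_j\big),$$
and Theorem 9 completes the proof. ∎

Taking $m=0$ and $m=\lceil\eta k\rceil$ gives the following.

**Corollary 13.** *In every fixed dimension, $W_k=O(k^{2/3})\cdot\mathrm{OPT}_k$. For every $\eta\in(0,1]$, we also have $W_{\lceil(1+\eta)k\rceil}=O(\eta^{-2/3})\cdot\mathrm{OPT}_k$.*

## 5 A lower bound in fixed dimension

We now show that a polynomial dependence on $k/(m+1)$ in Theorem 8 is necessary.

**Theorem 14.** *For every $0<\gamma<\log_2(3/2)$ there are a dimension $d$ and a constant $\alpha>0$ with the following property. For every $k=2^L$ with $L>d$, there is an unweighted input of $O(k^3)$ points in $\mathbb R^d$ with $\mathrm{OPT}_k>0$, on which every run of Ward's method satisfies*
$$W_{k+m}\ \ge\ \alpha\Big(\frac k{m+1}\Big)^{\gamma}\,\mathrm{OPT}_k\qquad\text{for all }0\le m<k/2^{d+1}.$$
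*For $\gamma=\log_2(11/8)>0.45$ one can take $d=14$.*

Let $\lambda^2=2^\gamma$, $q=\lambda^{-d}$ and $\beta=(1-2q)/(1-q)$. We choose $d$ so that
$$\beta>q\qquad\text{and}\qquad\beta^2(1-q^2)>2(\lambda^2-1). \tag{7}$$
Since $\lambda^2<3/2$, both conditions hold for large $d$. For $\lambda^2=11/8$ and $d=14$ we have $q<0.108$ and $\beta>0.878$. Then $\beta^2(1-q^2)>0.76>3/4$, so (7) holds.

Let $b_0,\dots,b_{d-1}$ be an orthonormal basis, and let $v_t=\lambda^t\,b_{t\bmod d}$ for $1\le t\le L$. The input has two kinds of points, one for each choice of signs $\tau_t\in\{-1,1\}$:

- the $k$ *heavy* points $\sum_{t=1}^L\tau_tv_t$, each of weight $H$;
- the $2^{L-d}$ *light* points $\sum_{t=d+1}^L\tau_tv_t$, each of weight 1.

Here $H$ is a large enough integer constant times $k^2$. For an unweighted input we use $H$ copies of each heavy point, which the method first merges at cost 0.

For $d\le i\le L$, a *level-$i$ cluster* consists of the $2^{i-d}$ light points with given signs $\tau_t$ for $t>i$. Its centroid is $\sum_{t>i}\tau_tv_t$. For $i>d$, it is the union of two level-$(i-1)$ clusters, which we call *siblings*.

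The first lemma says that reusing a coordinate causes little cancellation.

**Lemma 15.** *Let $u=\sum_ta_tv_t$. Suppose that $t$ is the largest index with $a_t\ne0$ in its residue class modulo $d$, and that $|a_{t'}|\le|a_t|$ throughout this class. Then the corresponding coordinate of $u$ has absolute value at least $\beta|a_t|\lambda^t$.*

*Proof.* The absolute value is at least $|a_t|\lambda^t(1-q-q^2-\cdots)=\beta|a_t|\lambda^t$. ∎

**Lemma 16.** *Ward's method proceeds in rounds $i=d+1,\dots,L$. In round $i$ it merges all pairs of level-$(i-1)$ siblings, each at cost $2^{i-d}\lambda^{2i}$.*

*Proof.* Consider a moment in round $i$. By induction, the current clusters are the heavy points, some level-$i$ clusters, and some pairs of level-$(i-1)$ siblings. Let $\omega=2^{i-1-d}$. Siblings have weight $\omega$ and centroids at distance $2\lambda^i$, so merging them costs $2\omega\lambda^{2i}$. We show that every other merge costs strictly more. In each case, write the difference of the two centroids as $\sum_ta_tv_t$.

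*Two light clusters that are not level-$(i-1)$ siblings.* Here $a_t=0$ for $t<i$. The largest index $t$ with $a_t\ne0$ exceeds $i$ and has $|a_t|=2$. If $t<i+d$, the corresponding coordinate has absolute value exactly $2\lambda^t$. Otherwise, by Lemma 15, its absolute value is at least $2\beta\lambda^{i+d}=2\lambda^i\beta/q$. In both cases the distance exceeds $2\lambda^i$. Both weights are at least $\omega$, so the merge costs more than $2\omega\lambda^{2i}$.

*A light cluster of level $i'\in\{i-1,i\}$ and a heavy point.* Here $|a_t|=1$ for $t\le i'$, and $|a_t|\in\{0,2\}$ for $t>i'$. Each residue class has one index $t$ with $i'-d<t\le i'$. By Lemma 15, its coordinate has absolute value at least $\beta\lambda^t$. So the squared distance is at least
$$\beta^2\sum_{t=i-d}^{i-1}\lambda^{2t}=\frac{\beta^2(1-q^2)}{\lambda^2-1}\,\lambda^{2i}.$$
By (7), this exceeds $2\lambda^{2i}$ by a constant factor greater than 1. The factor in (1) is at least $\omega H/(\omega+H)$. Since $\omega\le k$, the merge costs more than $2\omega\lambda^{2i}$ for our choice of $H$.

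*Two heavy points.* By Lemma 15, their distance is at least $2\beta\lambda$. The merge costs at least $2H\beta^2\lambda^2$, which exceeds $k^2\ge2\omega\lambda^{2i}$. ∎

*Proof of Theorem 14.* Every light point has a heavy point at squared distance $\sum_{t\le d}\lambda^{2t}\le d\lambda^{2d}$. Using the heavy points as centers gives
$$\mathrm{OPT}_k\le2^{L-d}\,d\,\lambda^{2d}.$$
Also $\mathrm{OPT}_k>0$, because there are more than $k$ distinct points.

By Lemma 16, round $i$ has $2^{L-i}$ merges of total cost $2^{L-d}\lambda^{2i}$, and it leaves $k+2^{L-i}$ clusters. Let $i$ be the largest integer with $2^{L-i}\ge m+1$. Then $d<i\le L$ and $2^i>k/(2(m+1))$. Round $i$ ends before only $k+m$ clusters remain, so
$$\frac{W_{k+m}}{\mathrm{OPT}_k}\ \ge\ \frac{\lambda^{2i}}{d\lambda^{2d}}\ \ge\ \frac1{d\lambda^{2d}}\Big(\frac k{2(m+1)}\Big)^{\gamma}. \qquad ∎$$

## 6 Discussion

We have shown that Ward's method is not a constant-factor approximation in fixed dimension. For every fixed $d\ge14$ its worst-case ratio lies between $\Omega(k^{0.45})$ and $O(k^{2/3})$. The loss comes from the last merges: in any fixed dimension, stopping at $(1+\varepsilon)k$ clusters gives a constant factor.

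Three questions remain open. The first is the exact exponent, which for large fixed $d$ lies between roughly $\log_2(3/2)$ and $2/3$. Lemma 5 is tight for clusters that mix just two target centers, while the large clusters of Section 5 mix many, so our upper bound may have room to spare. The second is the smallest dimension in which the ratio is unbounded, which lies between 2 and 14. The third is whether the ratio is bounded by a polynomial in $k$ that does not depend on $n$ or $d$.

## References

M. R. Ackermann, J. Blömer, D. Kuntze, and C. Sohler. Analysis of agglomerative clustering. *Algorithmica*, 69(1), 2014.

P. Assouad. Plongements lipschitziens dans $\mathbb R^n$. *Bulletin de la Société Mathématique de France*, 111, 1983.

P. Awasthi, M. F. Balcan, and K. Voevodski. Local algorithms for interactive clustering. arXiv:1312.6724, 2013.

M. F. Balcan, A. Blum, and S. Vempala. A discriminative framework for clustering via similarity functions. In *STOC*, 2008.

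T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoretical Computer Science*, 38, 1985.

A. Großwendt and H. Röglin. Improved analysis of complete-linkage clustering. *Algorithmica*, 78(4), 2017.

A. Großwendt, H. Röglin, and M. Schmidt. Analysis of Ward's method. In *SODA*, 2019.

G. N. Lance and W. T. Williams. A general theory of classificatory sorting strategies: 1. Hierarchical systems. *The Computer Journal*, 9(4), 1967.

G. Lin, C. Nagarajan, R. Rajaraman, and D. P. Williamson. A general approach for incremental approximation and hierarchical clustering. *SIAM Journal on Computing*, 39(8), 2010.

E. M. Reingold and R. E. Tarjan. On a greedy heuristic for complete matching. *SIAM Journal on Computing*, 10(4), 1981.

J. H. Ward, Jr. Hierarchical grouping to optimize an objective function. *Journal of the American Statistical Association*, 58(301), 1963.
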